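\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb}
\usepackage{microtype}

\newcommand{\dd}[1]{\mathrm{d}{#1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Local decay in Esteban--Lions domains]{Local decay of large solutions\\of Schr\"odinger and Klein--Gordon equations\\in Esteban--Lions domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove integrated local decay, without smallness or sign assumptions, for
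nonlinear Schr\"odinger and Klein--Gordon equations on Dirichlet domains that
are bounded below and monotone in one direction. In a half-space, a bound in
the energy space suffices for every energy-subcritical power, in all
dimensions for the Schr\"odinger equation and up to dimension three for the
Klein--Gordon equation. This extends the local decay of small odd solutions
on the line, due to Kowalczyk, Martel and Mu\~noz and to Mart\'inez, to
solutions of any size in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

The nonlinear Schr\"odinger equation
\begin{equation}
\label{eq: S}
 iu_t+\Delta u+f(u)=0
\end{equation}
and the nonlinear Klein--Gordon equation
\begin{equation}
\label{eq: KG}
 u_{tt}-\Delta u+mu=f(u)
\end{equation}
describe a competition between dispersion and self-interaction. For a
focusing nonlinearity, such as $f(u)=|u|^{p-1}u$, the two effects can
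balance. On $\R^n$ this produces standing waves, so a bounded solution need
not decay on compact sets. In this paper we pose the equations on an
unbounded domain $\Omega\subset\R^n$, with $u=0$ on $\partial\Omega$, and ask
when the boundary forces local decay.

The stationary version of this question has a classical answer. Esteban and
Lions \cite{esteban-lions} showed that a semilinear elliptic equation has no
nontrivial solution of finite energy if one component of the outer normal to
$\partial\Omega$ has a fixed sign and does not vanish identically. Half-spaces,
epigraphs and semi-infinite waveguides are examples. The absence of standing
waves does not by itself imply decay. It leaves room for breathers, for
quasi-periodic solutions, and for localized states that return to the same
region infinitely often. A time-dependent version of the theorem has to
exclude all of these.

\subsection*{The reaction of the boundary}
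Write $x=(x',y)\in\R^{n-1}\times\R$, and suppose that the outer unit normal
$\nu$ satisfies $\nu_y\leq0$. The momentum in the $y$ direction is
\[
 P(t)=\frac12\im\int_\Omega\bar u\,u_y\,\dd{x}
 \qquad\text{or}\qquad
 P(t)=-\re\int_\Omega\bar u_t\,u_y\,\dd{x},
\]
for \eqref{eq: S} and \eqref{eq: KG} respectively. For smooth solutions,
Rellich's identity \cite{rellich} gives
\[
 P'(t)=\frac12\int_{\partial\Omega}|\nu_y|\,|\partial_\nu u|^2\,\dd{S},
\]
whatever the nonlinearity. The right-hand side is the force that the boundary
exerts on the wave. For a stationary solution it must vanish, and unique
continuation then gives the theorem of Esteban and Lions. For a solution
bounded in the energy space, it defines a nonnegative measure of finite mass
on $[0,\infty)\times\partial\Omega$, which we call the reaction. Our aim is
to show that the reaction controls the solution inside $\Omega$.

\subsection*{Previous results and the main theorem}
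When $f$ is odd, the Dirichlet problem on a half-space is equivalent to the
problem on $\R^n$ for solutions that are odd in $y$. In dimension one,
Kowalczyk, Martel and Mu\~noz \cite{KMM} proved that odd solutions of
\eqref{eq: KG} which remain small in the energy space decay in the local
energy norm. Mart\'inez \cite{martinez} proved local decay in $L^2$ and
$L^\infty$ for odd solutions of \eqref{eq: S} on the line, assuming that the
data are small or that the equation is defocusing. For mass-supercritical
Schr\"odinger equations, Inui \cite{inui} obtained scattering results for
symmetric solutions below a variational threshold. These works leave open the
behavior of large odd solutions of focusing equations.

Theorem~\ref{thm: main} below shows that no restriction on the size is needed.
If $\Omega\subset\{y>0\}$ and $\nu_y\leq0$, then solutions bounded in the
energy space satisfy
\[
 \int_0^\infty\!\!\int_\Omega e^{-4\kappa y}\bigl(|u_y|^2+|u|^2\bigr)
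 \,\dd{x}\,\dd{t}<\infty
\]
for some $\kappa\geq1$, and they tend to zero in $L^2(\Omega\cap\{y<R\})$ for
every $R$. In dimensions one and two this holds on all such domains of class
$C^2$. In higher dimensions it holds on all of them if $u$ is also pointwise
bounded. On the half-space no pointwise bound is needed for
energy-subcritical nonlinearities, provided $n\leq3$ in the case of
\eqref{eq: KG}.

\subsection*{Odd solutions in the whole space}
For power nonlinearities, the result for the half-space takes the following
form. Solutions are understood in the sense of the standard local theory in
the energy space \cite{kato,cazenave-book,ginibre-velo}.

\begin{thm}[Odd solutions of any size]
\label{thm: odd}
Let $f(u)=|u|^{p-1}u$ with $p>1$, and with $p<\frac{n+2}{n-2}$ if $n\geq3$.
Let $u$ be a solution on $[0,\infty)\times\R^n$, odd in $y$, either of
\eqref{eq: S} with $n\geq1$, or of \eqref{eq: KG} with $m=1$ and $n\leq3$.
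If $u$ is bounded in the energy space, then for every $R>0$
\[
 \int_0^\infty\!\!\int_{\{|y|<R\}}\bigl(|u_y|^2+|u|^2\bigr)\,\dd{x}\,\dd{t}<\infty,
 \qquad
 \lim_{t\to\infty}\|u(t)\|_{L^2(\{|y|<R\})}=0.
\]
In particular, these conclusions hold
\begin{enumerate}[label=(\roman*)]
\item for \eqref{eq: S} with $1<p<1+4/n$ and every initial datum in
$H^1(\R^n)$ that is odd in $y$;
\item for every real solution of $u_{tt}-\Delta u+u=u^3$ in $\R^3$ that is
odd in $y$ and exists for all $t\geq0$.
\end{enumerate}
\end{thm}
\begin{proof}
The restriction of $u$ to $\{y>0\}$ solves the Dirichlet problem. For
\eqref{eq: S} with $n\geq3$, the local theory gives
$\nabla u\in L^q_{\loc}([0,\infty);L^{p+1})$ for some $q>2$
\cite[Section~4.4]{cazenave-book}. For \eqref{eq: KG} with $n=3$, it gives
$u\in L^5_{\loc}([0,\infty);L^{10})$. Thus one of the cases (a), (c), (d) of
Theorem~\ref{thm: main} applies.

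In (i), the conservation laws and the Gagliardo--Nirenberg inequality show
that the solution is global and bounded in $H^1$. It remains odd by
uniqueness. In (ii), we use Cazenave's theorem \cite{cazenave-KG} that every
solution of this equation defined for all $t\geq0$ is bounded in
$H^1\times L^2$.
\end{proof}

The decay cannot hold on all of $\R^n$, because solitons may travel away from
the hyperplane $\{y=0\}$; see the discussion of odd two-solitons in
\cite[Section~1]{martinez}.

\subsection*{Proof strategy}
We use the virial identity twice (Lemma~\ref{lmm: reaction}). With a constant
weight, it shows that the reaction has finite mass. With an exponential
weight, it bounds the time integral of
\[
 Q_\kappa(t)=\int_\Omega\bigl|\partial_y(e^{-\kappa y}u)\bigr|^2\,\dd{x}
\]
by the reaction, the energy bound, and a weighted integral of $|u|^{p+1}$.
It remains to absorb this last term when $\kappa$ is large.

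The virial functional and the conjugation by the weight are those of
\cite{KMM}, where the nonlinear term is bounded by a multiple of
$\|u\|_{L^\infty}^{p-1}Q_\kappa$. On the line, our argument amounts to running
that computation with a narrow weight in place of a wide one. In higher
dimensions there are two further obstacles. The energy does not bound
$\|u\|_{L^\infty}$. Moreover, $Q_\kappa$ involves one derivative only and does
not control the $L^2$ norm of $e^{-\kappa y}u$, so Strichartz estimates for
this function give nothing.

We therefore subtract from $e^{-\kappa y}u$ a vertical translate of itself.
The difference is controlled in $L^2$ by $Q_\kappa$. Since the nonlinearity is
superlinear, the difference also controls the nonlinear terms
(Lemma~\ref{lmm: difference}). It solves a perturbed linear equation, to which
we apply dispersive estimates on short time intervals. For \eqref{eq: S} we
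use the exponents of Kato \cite{kato}. For \eqref{eq: KG} we use dispersion in
the directions parallel to the boundary.

The $L^2$ bound for the normal derivative is the hidden regularity of
\cite{lasiecka-lions-triggiani}; see \cite{planchon-vega} for its use in
virial estimates for \eqref{eq: S}. A nonnegative boundary measure of finite
mass, obtained from normal translations, is also used for a free discontinuity
problem in \cite[Lemma~6.1]{deangelis}.

The hypotheses and the main theorem are given in
Section~\ref{section: definitions}, and the reaction is constructed in
Section~\ref{section: reaction}.
Sections~\ref{section: difference}--\ref{section: klein-gordon} are devoted to
the nonlinear term. The estimates are assembled in
Section~\ref{section: proof}.

\section{Definitions and main result}
\label{section: definitions}

\subsection*{Admissible domains}
Let $\HH=\{y>0\}\subset\R^n$. An open set $\Omega\subset\HH$ is
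\emph{admissible} if its boundary is locally of class $C^2$ and its outer unit
normal satisfies $\nu_y\leq0$. For example, the epigraph of any nonnegative
function in $C^2(\R^{n-1})$ is admissible.

Functions are complex valued, and elements of $H^1_0(\Omega)$ are extended by
zero to $\HH$. We identify $\C$ with $\R^2$ and write
$z\cdot z'=\re z\overline{z'}$ and $\langle a,b\rangle=\int a\cdot b\,\dd{x}$.
For $1\leq b\leq\infty$ we set
\[
 \|u\|_{Y_b}=\esssup_{x'\in\R^{n-1}}\|u(x',\cdot)\|_{L^b(0,\infty)}.
\]

\subsection*{Bounded solutions}
Let $m\in\R$ and $f=\nabla F$, where $F\in C^1(\C;\R)$, $F(0)=0$, and
\begin{equation}
\label{eq: growth}
 |f(z)|\leq A\bigl(|z|^{p_1}+|z|^{p_2}\bigr)
\end{equation}
for some $A>0$ and $1<p_1\leq p_2<\infty$. Real equations are included by
taking $F$ to depend only on $\re z$. The function
$G(z)=\frac12f(z)\cdot z-F(z)$ satisfies
\begin{equation}
\label{eq: G}
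 |G(z)|\leq A\bigl(|z|^{p_1+1}+|z|^{p_2+1}\bigr).
\end{equation}

A \emph{bounded solution} of \eqref{eq: S} is a distributional solution
$u\in C([0,\infty);H^1_0(\Omega))$ with
\[
 M^2:=\sup_{t\geq0}\|u(t)\|_{H^1}^2<\infty.
\]
For \eqref{eq: KG} we also require $u\in C^1([0,\infty);L^2(\Omega))$, and we
include $\|u_t(t)\|_{L^2}^2$ in the supremum defining $M^2$.

\subsection*{Main result}
The following theorem is a consequence of Lemma~\ref{lmm: reaction} and
Propositions~\ref{prop: lines}, \ref{prop: schroedinger} and
\ref{prop: klein-gordon}.

\begin{thm}[Local decay in admissible domains]
\label{thm: main}
Let $\Omega$ be admissible and let $u$ be a bounded solution of \eqref{eq: S}
or \eqref{eq: KG}. Assume that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $n\leq2$;
\item $u\in L^\infty((0,\infty)\times\Omega)$;
\item $n\geq3$, $\Omega=\HH$, the equation is \eqref{eq: S},
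$p_2<\frac{n+2}{n-2}$, and $\nabla u\in L^1_{\loc}([0,\infty);L^{p_2+1})$;
\item $n=3$, $\Omega=\HH$, the equation is \eqref{eq: KG}, $p_2<5$, and
$u\in L^5_{\loc}([0,\infty);L^{10})$.
\end{enumerate}
Then there is $\kappa\geq1$ such that
\begin{equation}
\label{eq: main}
 \int_0^\infty\!\!\int_\Omega e^{-4\kappa y}\bigl(|u_y|^2+\kappa^2|u|^2\bigr)
 \,\dd{x}\,\dd{t}\leq30M^2.
\end{equation}
It depends only on $n,A,p_1,p_2,m,M$, and in case (b) on $\|u\|_{L^\infty}$.
Moreover,
\begin{equation}
\label{eq: main limit}
 \lim_{t\to\infty}\|u(t)\|_{L^2(\Omega\cap\{y<R\})}=0
 \qquad\text{for every }R>0.
\end{equation}
\end{thm}

The last conditions in (c) and (d) are local in time, and no uniform bound is
assumed in them. In all four cases, $t\mapsto f(u(t))$ is bounded and
continuous with values in $H^{-1}(\Omega)$.

By \eqref{eq: main limit}, $u(t)$ converges weakly to zero in $H^1_0(\Omega)$,
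and a solution that is periodic or almost periodic in $L^2$ vanishes
identically. By \eqref{eq: main}, the decay persists on average in a growing
region:
\[
 \int_1^\infty\frac1t\int_{\{y<(\log t)/(4\kappa)\}}|u|^2\,\dd{x}\,\dd{t}<\infty.
\]

Neither geometric hypothesis can simply be removed. A strip in the plane
carries standing waves \cite{amick-toland}. Placed horizontally, it lies in
$\HH$. Placed vertically, it satisfies $\nu_y=0$.

We do not obtain decay of the derivatives in $x'$. We also do not know whether
the theorem holds without a pointwise bound for \eqref{eq: KG} with $n\geq4$,
or for curved boundaries with $n\geq3$.

\section{The reaction measure}
\label{section: reaction}

Let $\varphi\in C^3([0,\infty);\R)$ be bounded together with its first three
derivatives, and regard it as a function of $y$. The operator
\[
 \Lambda z=\varphi z_y+\tfrac12\varphi'z
\]
is skew-symmetric on $H^1_0(\Omega)$. Define
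\[
 P_\varphi(u)=\tfrac12\langle iu,\Lambda u\rangle\quad\text{for \eqref{eq: S}},
 \qquad
 P_\varphi(u)=-\langle u_t,\Lambda u\rangle\quad\text{for \eqref{eq: KG}}.
\]

\begin{lmm}[Finiteness of the reaction]
\label{lmm: reaction}
Under the assumptions of Theorem~\ref{thm: main}, there is a nonnegative
measure $\mu$ on $[0,\infty)\times\partial\Omega$, of total mass at most
$M^2$, such that
\begin{equation}
\label{eq: virial}
 \Bigl[P_\varphi(u)\Bigr]_{t=0}^{t=T}
 =\int_0^T\!\!\int_\Omega\Bigl(\varphi'|u_y|^2-\tfrac14\varphi'''|u|^2
 -\varphi'G(u)\Bigr)\,\dd{x}\,\dd{t}
 +\int_{[0,T]\times\partial\Omega}\varphi\,\dd{\mu}
\end{equation}
for every $T>0$ and every $\varphi$ as above.
\end{lmm}

\begin{proof}
Let $D=\{z\in H^1_0(\Omega):\Delta z\in L^2\}$. By elliptic regularity, each
$z\in D$ belongs to $H^2(\Omega\cap B_R)$ for every $R$, and
$\nabla z=(\partial_\nu z)\nu$ on $\partial\Omega$. Put
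$\beta z=(|\nu_y|/2)^{1/2}\partial_\nu z$. For a real function $\psi$ of class
$C^1$ with compact support, integration by parts and $\nu_y\leq0$ give
\[
 -\langle\Delta z,\psi z_y\rangle
 =\int_{\partial\Omega}\psi|\beta z|^2\,\dd{S}
 +\int_\Omega\Bigl(\sum_{j=1}^n\partial_j\psi\;\partial_jz\cdot z_y
 -\tfrac12\psi_y|\nabla z|^2\Bigr)\,\dd{x}.
\]
Let $\chi\geq0$ be a smooth cutoff equal to one near the origin. Taking
$\psi=\chi(x/R)$ and letting $R\to\infty$, we find by Fatou's lemma that
$\|\beta z\|_{L^2(\partial\Omega)}^2\leq\|\Delta z\|_{L^2}\|z_y\|_{L^2}$. We
may then take $\psi=\varphi\chi(x/R)$ and use dominated convergence. Adding
\[
 -\langle\Delta z,\tfrac12\varphi'z\rangle
 =\int_\Omega\bigl(\tfrac12\varphi'|\nabla z|^2-\tfrac14\varphi'''|z|^2\bigr)\,\dd{x},
\]
we obtain
\begin{equation}
\label{eq: rellich}
 -\langle\Delta z,\Lambda z\rangle
 =\int_\Omega\bigl(\varphi'|z_y|^2-\tfrac14\varphi'''|z|^2\bigr)\,\dd{x}
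 +\int_{\partial\Omega}\varphi|\beta z|^2\,\dd{S}.
\end{equation}

Let $J_\eps=(1-\eps\Delta)^{-1}$ be the Dirichlet resolvent, and set
$u_\eps=J_\eps u$ and $h_\eps=J_\eps f(u)$. Then $u_\eps$ is continuous with
values in $D$. With values in $H^1_0$, it is of class $C^1$ for \eqref{eq: S}
and of class $C^2$ for \eqref{eq: KG}. It solves the equation with $h_\eps$ in
place of $f(u)$. The skew-symmetry of $\Lambda$ gives, for both equations,
\begin{equation}
\label{eq: regularized}
 \frac{\dd{}}{\dd{t}}P_\varphi(u_\eps)
 =-\langle\Delta u_\eps+h_\eps,\Lambda u_\eps\rangle.
\end{equation}
By linearity, the same formula holds for the pair $u_\eps-u_\delta$,
$h_\eps-h_\delta$.

As $\eps\downarrow0$, we have $u_\eps\to u$ in $C([0,T];H^1_0)$, and for
\eqref{eq: KG} also $\partial_tu_\eps\to u_t$ in $C([0,T];L^2)$. In cases (a),
(b) and (d), $f(u)$ belongs to $L^1([0,T];L^2)$, and $h_\eps$ converges to it
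in that space. In case (c), $J_\eps$ acts on odd extensions by convolution
with an approximate identity. With $r=p_2+1$, it follows that
\[
 h_\eps\to f(u)\quad\text{in }C([0,T];L^2+L^{r'}),
 \qquad
 u_\eps\to u\quad\text{in }L^1([0,T];H^1\cap W^{1,r}).
\]
In every case, therefore,
\[
 \int_0^T\langle h_\eps,\Lambda u_\eps\rangle\,\dd{t}
 \to\int_0^T\langle f(u),\Lambda u\rangle\,\dd{t},
 \qquad
 \int_0^T\langle h_\eps-h_\delta,\partial_y(u_\eps-u_\delta)\rangle\,\dd{t}\to0
\]
as $\eps,\delta\downarrow0$.

Apply \eqref{eq: rellich} and \eqref{eq: regularized} to $u_\eps-u_\delta$,
with $\varphi=1$. This shows that $\beta u_\eps$ is a Cauchy family in
$L^2([0,T]\times\partial\Omega)$ for every $T$. Define
\[
 \dd{\mu}=\Bigl|\lim_{\eps\downarrow0}\beta u_\eps\Bigr|^2\,\dd{S}\,\dd{t}.
\]
For almost every $t$, the function $\partial_yF(u)=f(u)\cdot u_y$ is
integrable. Integration by parts on vertical lines then gives
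$\langle f(u),\Lambda u\rangle=\int\varphi'G(u)\,\dd{x}$. Integrating
\eqref{eq: regularized} in time and passing to the limit proves
\eqref{eq: virial}.

Finally, \eqref{eq: virial} with $\varphi=1$ and the bound
$|P_1(u)|\leq M^2/2$ give $\mu([0,T]\times\partial\Omega)\leq M^2$ for all $T$.
\end{proof}

\section{A weighted difference inequality}
\label{section: difference}

For $\kappa\geq1$, set
\[
 Q_\kappa(t)=\int_\Omega\bigl|\partial_y(e^{-\kappa y}u)\bigr|^2\,\dd{x},
 \qquad
 N_\kappa(t)=A\sum_{j=1}^2\int_\Omega e^{-2\kappa y}|u|^{p_j+1}\,\dd{x}.
\]
Let $\tau=\kappa^{-2}$ for \eqref{eq: S} and $\tau=\kappa^{-1}$ for
\eqref{eq: KG}. In this section and the next two, we prove that
\begin{equation}
\label{eq: absorption}
 \int_{t_0}^{t_0+\tau}N_\kappa\,\dd{t}
 \leq\frac12\int_{t_0}^{t_0+\tau}Q_\kappa\,\dd{t}
 \qquad\text{for every }t_0\geq0,
\end{equation}
provided $\kappa$ is large enough. The letter $C$ denotes constants that
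depend only on the quantities listed in Theorem~\ref{thm: main}. In
particular, they are independent of $\kappa$ and $t_0$.

We first rescale. For $t\in[0,1]$ and $x\in\HH$, let
\[
 U(t,x)=u(t_0+\tau t,x/\kappa),\qquad V=e^{-y}U,\qquad\alpha=A\kappa^{-2}.
\]
On the dilated domain, $U$ solves the same equation with $f$ and $m$ replaced
by $\kappa^{-2}f$ and $\kappa^{-2}m$. Inequality \eqref{eq: absorption} is
equivalent to $\NN\leq\QQ/2$, where
\[
 \QQ=\int_0^1\!\!\int_{\HH}|V_y|^2\,\dd{x}\,\dd{t},
 \qquad
 \NN=\alpha\sum_{j=1}^2\int_0^1\!\!\int_{\HH}e^{-2y}|U|^{p_j+1}\,\dd{x}\,\dd{t}.
\]
Fix a smooth function $\theta:[0,\infty)\to[0,1]$ that vanishes near $0$ and
equals one on $[1,\infty)$. Define
\[
 (Sg)(x',y)=\theta(y)g(x',y+1),\qquad W=V-SV,\qquad Z=e^yW=U-e^{-1}SU.
\]
The next lemma is applied on almost every vertical line. Its norms are taken
over $(0,\infty)$ unless another interval is indicated.

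\begin{lmm}[Control by a difference]
\label{lmm: difference}
Let $U\in H^1_0(0,\infty)$, and define $V,W,Z$ as above. Then
$W\in H^1_0(0,\infty)$, $\|Z\|_{L^b}\leq2\|U\|_{L^b}$ for $1\leq b\leq\infty$,
and
\begin{equation}
\label{eq: W by Q}
 \|W\|_{H^1}+\|V\|_{H^1(0,2)}\leq C\|V_y\|_{L^2}.
\end{equation}
For $p>1$ and $1\leq a<\infty$, we have
\begin{align}
\label{eq: potential}
 \int_0^\infty e^{-2y}|U|^{p+1}\,\dd{y}
 &\leq C_p\int_0^\infty|Z|^{p-1}|W|^2\,\dd{y},\\
\label{eq: source}
 \bigl\|e^{-y}|U|^p\bigr\|_{L^a}
 &\leq C_p\bigl\||Z|^{p-1}W\bigr\|_{L^a}.
\end{align}
\end{lmm}

\begin{proof}
The first two assertions follow from the properties of $\theta$. Since
$V(0)=0$, the Poincar\'e inequality bounds $\|V\|_{H^1(0,2)}$ by
$C\|V_y\|_{L^2}$. This also bounds $\|W\|_{H^1(0,1)}$. For $y\geq1$,
\[
 W(y)=-\int_y^{y+1}V_y(s)\,\dd{s},\qquad W_y(y)=V_y(y)-V_y(y+1),
\]
and \eqref{eq: W by Q} follows.

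Let $0<\gamma<1$ and $1\leq r<\infty$. The norm $\|e^{-\gamma y}U\|_{L^r}$ is
finite, because $U$ is bounded. A change of variables gives
\[
 \|e^{-\gamma y}e^{-1}SU\|_{L^r}\leq e^{\gamma-1}\|e^{-\gamma y}U\|_{L^r}.
\]
Since $U=Z+e^{-1}SU$ and $e^{\gamma-1}<1$, we conclude that
\begin{equation}
\label{eq: shift}
 \|e^{-\gamma y}U\|_{L^r}\leq(1-e^{\gamma-1})^{-1}\|e^{-\gamma y}Z\|_{L^r}.
\end{equation}
The choice $\gamma=2/(p+1)$, $r=p+1$ gives \eqref{eq: potential}. The choice
$\gamma=1/p$, $r=pa$ gives \eqref{eq: source}. In both cases, $\gamma<1$
because $p>1$.
\end{proof}

By H\"older's inequality, \eqref{eq: potential} implies
\begin{equation}
\label{eq: line}
 \int_0^\infty e^{-2y}|U|^{p+1}\,\dd{y}
 \leq C_p\|U\|_{L^b}^{p-1}\|W\|_{L^c}^2,
 \qquad\frac2c=1-\frac{p-1}b,
\end{equation}
whenever $\max\{1,p-1\}\leq b\leq\infty$. Note that $2\leq c\leq\infty$. For
$b=\infty$, \eqref{eq: line} and \eqref{eq: W by Q} recover the nonlinear
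estimate of \cite[Section~2, Step~3]{KMM}.

\begin{prop}
\label{prop: lines}
In cases (a) and (b) of Theorem~\ref{thm: main}, \eqref{eq: absorption} holds
for all sufficiently large $\kappa$.
\end{prop}

\begin{proof}
Take $b=\infty$ in case (b) or if $n=1$, and $b=p_2+1$ otherwise. Then
$\sup_t\|u(t)\|_{Y_b}\leq C$. Indeed, this is immediate when $b=\infty$. When
$n=2$, the Sobolev inequality gives, for almost every $x'$,
\[
 \int_0^\infty|u(t,x',y)|^b\,\dd{y}
 \leq b\int_{\HH}|u|^{b-1}|\nabla u|\,\dd{x}\leq CM^b.
\]
Hence $\|U(t)\|_{Y_b}\leq C\kappa^{1/b}$. We apply \eqref{eq: line} on each
vertical line, use $H^1(0,\infty)\subset L^c$ and \eqref{eq: W by Q}, and
integrate in $x'$ and $t$. This gives
\[
 \NN\leq C\sum_{j=1}^2\kappa^{-2+(p_j-1)/b}\,\QQ\leq C\kappa^{-1}\QQ.
 \qedhere
\]
\end{proof}

\section{The Schr\"odinger equation in a half-space}
\label{section: schroedinger}

From now until Section~\ref{section: proof}, we assume $\Omega=\HH$. We begin
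with a computation common to both equations. Let $L=\Delta+2\partial_y+1$, so
that $e^{-y}\Delta U=LV$. Then $L(SV)=S(LV)+K$, where
\[
 K(x',y)=2\theta'(y)V_y(x',y+1)+\bigl(\theta''(y)+2\theta'(y)\bigr)V(x',y+1).
\]
The derivatives of $\theta$ are supported in $[0,1]$. Thus \eqref{eq: W by Q}
gives, at each time,
\begin{equation}
\label{eq: linear errors}
 \|W\|_{L^2(\HH)}+\|W_y\|_{L^2(\HH)}+\|K\|_{L^2(\HH)}\leq C\|V_y\|_{L^2(\HH)}.
\end{equation}
Set $g=\kappa^{-2}e^{-y}f(U)$. By \eqref{eq: growth}, we can write
\begin{equation}
\label{eq: splitting}
 g=g_1+g_2,\qquad|g_j|\leq\alpha e^{-y}|U|^{p_j}.
\end{equation}

\begin{prop}
\label{prop: schroedinger}
In case (c) of Theorem~\ref{thm: main}, \eqref{eq: absorption} holds for all
sufficiently large $\kappa$.
\end{prop}

\begin{proof}
Let $r_j=p_j+1$, and define $q_j$ by $2/q_j=n(1/2-1/r_j)$. Since
$2<r_j<2n/(n-2)$, we have $2<q_j<\infty$. Time norms below are taken over
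$[0,1]$. The Strichartz estimate \cite[Theorem~2.3.3]{cazenave-book} states
that a solution of $iw_t+\Delta w=h_0+h_1+h_2$ on $\R^n$ satisfies, for every
$t_*\in[0,1]$,
\begin{equation}
\label{eq: strichartz}
 \sum_{j=1}^2\|w\|_{L^{q_j}L^{r_j}}
 \leq C\Bigl(\|w(t_*)\|_{L^2}+\|h_0\|_{L^1L^2}
 +\sum_{j=1}^2\|h_j\|_{L^{q_j'}L^{r_j'}}\Bigr).
\end{equation}
By odd reflection, it also holds for the Dirichlet problem on $\HH$.

Since $iV_t+LV=-g$, the function $W\in C([0,1];H^1_0(\HH))$ solves
\begin{equation}
\label{eq: W schroedinger}
 iW_t+\Delta W=-2W_y-W-K-\sum_{j=1}^2(g_j-Sg_j).
\end{equation}
Set
\[
 X=\sum_{j=1}^2\|W\|_{L^{q_j}L^{r_j}},
 \qquad
 \eta=\alpha\sum_{j=1}^2\|U\|_{L^\infty L^{r_j}}^{p_j-1}.
\]
The Sobolev inequality shows that $X<\infty$ and
\[
 \eta\leq C\sum_{j=1}^2\kappa^{-2+n(r_j-2)/r_j}.
\]
Both exponents are negative, so $\eta\to0$ as $\kappa\to\infty$, uniformly in
$t_0$.

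Raise \eqref{eq: source}, with $a=r_j'$, to the power $r_j'$ and integrate in
$x'$. Together with \eqref{eq: splitting} and H\"older's inequality on $\HH$,
this yields
\[
 \|g_j-Sg_j\|_{L^{r_j'}}
 \leq C\alpha\bigl\||Z|^{p_j-1}W\bigr\|_{L^{r_j'}}
 \leq C\alpha\|U\|_{L^{r_j}}^{p_j-1}\|W\|_{L^{r_j}}
 \leq C\eta\|W\|_{L^{r_j}}.
\]
By \eqref{eq: linear errors}, there is $t_*\in[0,1]$ with
$\|W(t_*)\|_{L^2}\leq C\QQ^{1/2}$. Apply \eqref{eq: strichartz} to
\eqref{eq: W schroedinger}, with $h_0=-2W_y-W-K$. Using
\eqref{eq: linear errors} again and $q_j'<q_j$, we obtain
\[
 X\leq C\QQ^{1/2}+C\eta X.
\]
For large $\kappa$, it follows that $X\leq C\QQ^{1/2}$. Finally,
\eqref{eq: potential}, H\"older's inequality and $q_j>2$ give
\[
 \NN\leq C\alpha\sum_{j=1}^2\int_0^1
 \|U\|_{L^{r_j}}^{p_j-1}\|W\|_{L^{r_j}}^2\,\dd{t}
 \leq C\eta X^2\leq C\eta\QQ.
\]
The right-hand side is at most $\QQ/2$ when $\kappa$ is large.
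\end{proof}

\section{The Klein--Gordon equation in dimension three}
\label{section: klein-gordon}

For \eqref{eq: KG}, Strichartz estimates lose derivatives in every direction,
while $\QQ$ only provides regularity in $y$. We therefore estimate $W$ by an
anisotropic energy inequality and apply dispersive estimates to $u$ itself.

\begin{prop}
\label{prop: klein-gordon}
In case (d) of Theorem~\ref{thm: main}, \eqref{eq: absorption} holds for all
sufficiently large $\kappa$.
\end{prop}

\begin{proof}
Since $p_2<5$, we can fix $b\in[2,4)$ with $b>p_2-1$. For $j=1,2$, take
$c_j=\infty$ if $(p_j-1)/b\geq1/2$, and $c_j=2$ otherwise. Then
\[
 \frac1{a_j}:=\frac{p_j-1}b+\frac1{c_j}\in\Bigl[\frac12,1\Bigr),
 \qquad
 s:=\frac32-\max_j\frac1{a_j}\in\Bigl(\frac12,1\Bigr].
\]
The Sobolev embeddings on the line give
\begin{equation}
\label{eq: embeddings}
 H^s(\R)\subset L^c(\R)\quad(2\leq c\leq\infty),
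 \qquad
 L^{a_j}(\R)\subset H^{s-1}(\R).
\end{equation}
For a function $w$ on $\HH$, let $\|w\|_{(\sigma)}$ denote the norm of its odd
extension in $L^2(\R^2_{x'};H^\sigma(\R_y))$.

We first record a linear estimate. Suppose that $w_{tt}-\Delta w+w=h$ on
$[0,1]\times\HH$, with the Dirichlet condition. Then
\begin{equation}
\label{eq: anisotropic energy}
 \sup_{t\in[0,1]}\|w\|_{(s)}
 \leq C\Bigl(\int_0^1\|w\|_{(s)}^2\,\dd{t}\Bigr)^{1/2}
 +C\int_0^1\|h\|_{(s-1)}\,\dd{t}.
\end{equation}
To see this, take the Fourier transform of the odd extension. For each
$\xi\in\R^3$, we have $\widehat w_{tt}+\omega^2\widehat w=\widehat h$ with
$\omega=(1+|\xi|^2)^{1/2}\geq1$. The Duhamel term is bounded by
$\omega^{-1}\|\widehat h\|_{L^1(0,1)}$. Homogeneous solutions satisfy
\[
 \int_0^1|z_+e^{i\omega t}+z_-e^{-i\omega t}|^2\,\dd{t}
 \geq\Bigl(1-\frac{|\sin\omega|}\omega\Bigr)\bigl(|z_+|^2+|z_-|^2\bigr)
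 \geq(1-\sin1)\bigl(|z_+|^2+|z_-|^2\bigr).
\]
Consequently,
\[
 \|\widehat w\|_{L^\infty(0,1)}
 \leq C\|\widehat w\|_{L^2(0,1)}+C\omega^{-1}\|\widehat h\|_{L^1(0,1)}.
\]
Multiply by $(1+\xi_3^2)^{s/2}$ and take the $L^2$ norm in $\xi$. Since
$\omega^2\geq1+\xi_3^2$, Minkowski's inequality gives
\eqref{eq: anisotropic energy}.

Now $V_{tt}-LV+\kappa^{-2}mV=g$, and hence
\begin{equation}
\label{eq: W klein-gordon}
 W_{tt}-\Delta W+W
 =2W_y+(2-\kappa^{-2}m)W+K+\sum_{j=1}^2(g_j-Sg_j).
\end{equation}
Set
\[
 X=\sup_{t\in[0,1]}\|W\|_{(s)},
 \qquad
 \eta=\alpha\sum_{j=1}^2\int_0^1\|U\|_{Y_b}^{p_j-1}\,\dd{t}.
\]
We have $X<\infty$ because $W\in C([0,1];H^1_0(\HH))$. Let $q>4$ be the
exponent of Lemma~\ref{lmm: lines KG} below. Rescaling that lemma gives
$\|U\|_{L^q([0,1];Y_b)}\leq C\kappa^{1/q+1/b}$. As $p_j-1<\min\{q,b\}$, it
follows that
\[
 \eta\leq C\sum_{j=1}^2\kappa^{-2+(p_j-1)(1/q+1/b)}\longrightarrow0
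 \qquad\text{as }\kappa\to\infty,
\]
uniformly in $t_0$.

On almost every vertical line, \eqref{eq: splitting}, \eqref{eq: source} and
H\"older's inequality give
\[
 \|g_j-Sg_j\|_{L^{a_j}}
 \leq C\alpha\|U\|_{L^b}^{p_j-1}\|W\|_{L^{c_j}}.
\]
Using \eqref{eq: embeddings} and taking the $L^2$ norm in $x'$, we obtain
\[
 \|g_j-Sg_j\|_{(s-1)}\leq C\alpha\|U\|_{Y_b}^{p_j-1}\|W\|_{(s)}.
\]
Since $s\leq1$, \eqref{eq: linear errors} bounds $\|W\|_{(s)}$ by
$C\|V_y\|_{L^2}$. It gives the same bound for the norm $\|\cdot\|_{(s-1)}$ of
the first three terms on the right of \eqref{eq: W klein-gordon}. Therefore
\eqref{eq: anisotropic energy} yields
\[
 X\leq C\QQ^{1/2}+C\eta X,
\]
and $X\leq C\QQ^{1/2}$ for large $\kappa$. By \eqref{eq: line} and
\eqref{eq: embeddings},
\[
 \NN\leq C\alpha\sum_{j=1}^2\int_0^1\|U\|_{Y_b}^{p_j-1}\|W\|_{(s)}^2\,\dd{t}
 \leq C\eta X^2\leq C\eta\QQ,
\]
which is at most $\QQ/2$ when $\kappa$ is large.
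\end{proof}

It remains to justify the bound on vertical lines.

\begin{lmm}
\label{lmm: lines KG}
Assume case (d) of Theorem~\ref{thm: main}, and let $2\leq b<4$. There are
$q>4$ and a constant $C_b$ such that $\|u\|_{L^q(J;Y_b)}\leq C_b$ for every
interval $J\subset[0,\infty)$ of length at most one.
\end{lmm}

\begin{proof}
We may assume $M>0$. The odd extension of $u$, still denoted by $u$, solves
$u_{tt}-\Delta u+u=h$ on $\R^3$. For every $\eps>0$, we have
$|h|\leq\eps|u|^5+C_\eps|u|$. The Strichartz estimate for the pair $(5,10)$,
for which we refer to \cite{ginibre-velo,nakanishi-schlag}, bounds
$\|u\|_{L^5(J;L^{10})}$ by the energy norm at one time and
$\|h\|_{L^1(J;L^2)}$. Hence
\[
 \|u\|_{L^5(J;L^{10})}
 \leq C_0\bigl(M+\eps\|u\|_{L^5(J;L^{10})}^5+C_\eps|J|M\bigr).
\]
Choose $\eps$ with $\eps(3C_0M)^5<M$. If $C_\eps|J|\leq1$, continuity in the
right endpoint of $J$ gives $\|u\|_{L^5(J;L^{10})}\leq3C_0M$. Subdividing, we
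conclude that $\|h\|_{L^1(J;L^2)}\leq C$ whenever $|J|\leq1$.

Choose $q>4$ with $1/q\geq1/2-1/b$, so that $H^{1/q}(\R)\subset L^b(\R)$. By
Duhamel's formula and Minkowski's inequality, it suffices to prove
\begin{equation}
\label{eq: tangential strichartz}
 \bigl\|e^{\pm it\sqrt{1-\Delta}}\phi\bigr\|_{L^q_tL^\infty_{x'}H^{1/q}_y}
 \leq C\|\phi\|_{H^1(\R^3)}.
\end{equation}

Let $\Delta'$ be the Laplacian on $\R^2$, and let $\Pi_\lambda$, for
$\lambda=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition on
$\R^2$. We use the standard dispersive estimate (see \cite{guo-peng-wang})
\[
 \bigl\|e^{it\sqrt{1-\Delta'}}\Pi_\lambda\bigr\|_{L^1\to L^\infty}
 \leq C\lambda^2(1+\lambda|t|)^{-1/2}.
\]
The right-hand side has norm $C\lambda^{2-2/q}$ in $L^{q/2}(\R)$. By Young's
inequality and the $TT^*$ argument, $e^{it\sqrt{1-\Delta'}}\Pi_\lambda$ maps
$L^2(\R^2)$ to $L^q_tL^\infty_{x'}$ with norm at most $C\lambda^{1-1/q}$.
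Summing over $\lambda$ and then rescaling, we obtain, for every $\rho\geq1$,
\[
 \bigl\|e^{\pm it\sqrt{\rho^2-\Delta'}}\psi\bigr\|_{L^q_tL^\infty_{x'}}
 \leq C\rho^{-1/q}\bigl\|(\rho^2-\Delta')^{1/2}\psi\bigr\|_{L^2(\R^2)}.
\]
Take for $\psi$ the Fourier transform of $\phi$ in $y$ at the frequency
$\xi_3$, and let $\rho=(1+\xi_3^2)^{1/2}$. Multiply by $\rho^{1/q}$ and take
the $L^2$ norm in $\xi_3$. Minkowski's inequality, which applies because
$q\geq2$, gives \eqref{eq: tangential strichartz}.
\end{proof}

\section{Proof of the main theorem}
\label{section: proof}

We now combine the finiteness of the reaction with the estimate of the
nonlinear term.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Propositions~\ref{prop: lines}, \ref{prop: schroedinger} and
\ref{prop: klein-gordon}, we can fix $\kappa\geq1$, with the stated
dependence, for which \eqref{eq: absorption} holds. Set
\[
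 v=e^{-\kappa y}u,\qquad\varphi(y)=-\frac1{2\kappa}e^{-2\kappa y}.
\]
Expanding $|v_y|^2$ and integrating the mixed term by parts gives
\[
 Q_\kappa
 =\int_\Omega e^{-2\kappa y}\bigl(|u_y|^2-\kappa^2|u|^2\bigr)\,\dd{x}
 =\int_\Omega\bigl(\varphi'|u_y|^2-\tfrac14\varphi'''|u|^2\bigr)\,\dd{x}.
\]
Thus \eqref{eq: virial} and \eqref{eq: G} imply
\[
 \int_0^TQ_\kappa\,\dd{t}
 \leq\int_0^TN_\kappa\,\dd{t}
 +\frac1{2\kappa}\int_{[0,T]\times\partial\Omega}e^{-2\kappa y}\,\dd{\mu}
 +\Bigl[P_\varphi(u)\Bigr]_{t=0}^{t=T}.
\]
We have $|P_\varphi(u)|\leq M^2$, and $\mu$ has mass at most $M^2$ by
Lemma~\ref{lmm: reaction}. The last two terms are therefore bounded together
by $3M^2$. If $T$ is a multiple of $\tau$, then \eqref{eq: absorption} allows
us to absorb the first term. Letting $T\to\infty$, we obtain
\begin{equation}
\label{eq: Q integrable}
 \int_0^\infty Q_\kappa\,\dd{t}\leq6M^2.
\end{equation}

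Since $(\kappa y)^2e^{-2\kappa y}\leq e^{-2}$, Hardy's inequality on vertical
lines gives
\[
 \kappa^2\int_\Omega e^{-4\kappa y}|u|^2\,\dd{x}
 \leq e^{-2}\int_{\HH}\frac{|v|^2}{y^2}\,\dd{x}
 \leq4e^{-2}Q_\kappa\leq Q_\kappa.
\]
The identity $e^{-2\kappa y}u_y=e^{-\kappa y}v_y+\kappa e^{-2\kappa y}u$ then
yields $\int_\Omega e^{-4\kappa y}|u_y|^2\,\dd{x}\leq4Q_\kappa$. Together with
\eqref{eq: Q integrable}, these two bounds prove \eqref{eq: main}.

Finally, $t\mapsto u(t)$ is uniformly continuous in $L^2$. For \eqref{eq: KG},
this holds because $u_t$ is bounded in $L^2$. For \eqref{eq: S}, it follows by
interpolation from the bounds for $u$ in $H^1_0$ and for $u_t$ in $H^{-1}$.
The function $t\mapsto\|e^{-2\kappa y}u(t)\|_{L^2}^2$ is thus uniformly
continuous. It is integrable by \eqref{eq: main}, so it tends to zero as
$t\to\infty$. This proves \eqref{eq: main limit}.
\end{proof}

\end{document}
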